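\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\title{A short proof of the superposition theorem for bounded continuous
functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Laczkovich's theorem that the bounded
continuous functions on $\R^n$ can be written as
$$f(x)=\sum_{q=1}^m g\Bigl(\sum_{p=1}^n \la_p\phi_q(x_p)\Bigr),$$
where $g$ and the $\phi_q$ are continuous and only $g$ depends on $f$. The
proof lowers the number of terms from $m>(2+\sqrt2)n$ to $m\ge 2n+1$, and it
produces a bounded $g$. We also correct the hypothesis on the positive weights
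$\la_p$: the theorem holds if and only if their subset sums are distinct.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC code: 26B40}
\footnotetext{Key words: Kolmogorov superposition theorem, Baire category}}

\section{Introduction and main results}

Kolmogorov \cite{Ko} showed that a continuous function on $[0,1]^n$ is a sum of
$2n+1$ terms $g_q\bigl(\sum_p\phi_{q,p}(x_p)\bigr)$, with continuous inner
functions $\phi_{q,p}$ that are chosen once and for all. By the work of Lorentz
\cite{Lo} and Sprecher \cite{S}, one outer function is enough, and the inner
functions may have the form $\la_p\phi_q$. Hedberg \cite{He} and Kahane
\cite{Ka} found proofs by Baire category; a detailed exposition of this
approach is given in \cite{DS}.

Superposition theorems on the whole of $\R^n$ were obtained by Demko \cite{De},
Doss \cite{Do} and Hattori \cite{Ha}, with general functions of $n$ variables
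in place of the inner sums. Feng and Gartside \cite[Theorem 3]{FG} state a
version for all continuous functions on $\R^n$ with $2n+1$ inner sums, but with
$n(2n+1)$ different inner functions and $2n+1$ different outer functions.
Laczkovich \cite[Theorem 1.1]{La} treated the more restrictive form of Lorentz
and Sprecher, for bounded functions and $m>(2+\sqrt2)n$ terms, and asked
whether $2n+1$ terms would do. The purpose of this note is to give a simpler
proof of his theorem. It turns out to need only $2n+1$ terms.

We write $\|\cdot\|$ for the supremum norm. The numbers $\la_1,\dots,\la_n$
have \emph{distinct subset sums} if the $2^n$ numbers $\sum_{p\in A}\la_p$,
where $A\subset\{1,\dots,n\}$, are all different.

\begin{theorem}\label{t1}
Suppose that $n\ge2$, $m\ge 2n+1$, and that $\la_1,\dots,\la_n>0$ have distinct
subset sums. One can choose $\phi_1,\dots,\phi_m\in C(\R)$ so that each bounded
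$f\in C(\R^n)$ has a representation
\begin{equation}\label{rep}
f(x)=\sum_{q=1}^m g\Bigl(\sum_{p=1}^n\la_p\phi_q(x_p)\Bigr)\qquad(x\in\R^n)
\end{equation}
with $g\in C(\R)$ and $\|g\|\le2\|f\|$.
\end{theorem}

In \cite{La} the weights are only assumed to be positive and distinct. For
$n=2$ this is the same hypothesis as ours. For $n\ge3$ it is too weak, and
\emph{the condition on subset sums is necessary, whatever the value of $m$.}
Indeed, let $A\ne B$ be two sets with the same sum $a$, and put
$b=\sum_{p=1}^n\la_p-a$. At the indicator vectors of both $A$ and $B$, the
$q$th inner sum in \eqref{rep} equals $a\phi_q(1)+b\phi_q(0)$. So no $f$ that
separates these two points can be represented. For example, the distinct
weights $1,2,3$ force $f(1,1,0)=f(0,0,1)$. (The step of \cite{La} that fails for
such weights is the one in the proof of Lemma 3.1 where the values $u_{q,i}$
are made distinct.) Thus Theorem \ref{t1} contains the theorem of \cite{La} for
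every choice of weights for which that theorem is true.

Our two lemmas and the final iteration are the classical argument for a cube,
in the tradition of \cite{Ko,He,Ka}. The idea of keeping the $\phi_q$ close to
$|t|$ is taken from \cite{La}; inner functions of similar growth occur in
\cite{FG}. The difference lies in the passage from compact sets to $\R^n$. In
\cite{La} each step of the iteration reduces the error on a cube, but may
enlarge it elsewhere. The two effects have to be balanced by estimates on a
whole sequence of cubes, and these estimates have to be carried through the
category argument. We instead join the approximations that belong to larger and
larger compact sets into a Lipschitz family $H_s$, and take the diagonal
$h(t)=H_t(t)$. This one function reduces the error on all of $\R^n$, so a
geometric series finishes the proof. The step is an instance of the familiar
device of patching with a slowly varying partition of unity, applied here to
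the outer functions.

The same argument gives the monotone variant \cite[Theorem 1.2]{La}, which is
stated there for $m>(2+\sqrt2)(2n-1)$.

\begin{theorem}\label{t2}
If $n\ge2$ and $m\ge4n-1$, then one can choose weights $\la_{q,p}>0$ and
strictly increasing $\phi_1,\dots,\phi_m\in C(\R)$ so that each bounded
$f\in C(\R^n)$ has a representation
$$f(x)=\sum_{q=1}^m g\Bigl(\sum_{p=1}^n\la_{q,p}\phi_q(x_p)\Bigr)
\qquad(x\in\R^n)$$
with $g\in C(\R)$ and $\|g\|\le2\|f\|$.
\end{theorem}

Sections 2--4 contain the proof of Theorem \ref{t1}, which uses nothing beyond
Baire's theorem and elementary analysis. Section 5 is needed only for Theorem
\ref{t2}.

\section{Preliminaries}

A common factor of the weights can be absorbed in the $\phi_q$, so we assume
that $\sum_p\la_p=1$. We set $\ep=1/(6m)$, and $|x|=\max_p|x_p|$ for
$x\in\R^n$.

Let $\Phi$ be the set of uniformly continuous functions $\R\to\R$. The space
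$\Phi^m$ is complete in the metric $\min(1,\max_q\|\phi_q-\psi_q\|)$. For
$\phi=(\phi_1,\dots,\phi_m)\in\Phi^m$ and $h\in C(\R)$ we write
$$X_q(x)=\sum_{p=1}^n\la_p\phi_q(x_p),\qquad
Th(x)=\frac1m\sum_{q=1}^m h(X_q(x)).$$

Given a positive integer $k$, put $I_i=[i/k,(i+m-1)/k]$ for $i\in\Z$. We call
$I_i$ a \emph{$q$-interval} if $i\equiv q\pmod m$, and we call a product of $n$
$q$-intervals a \emph{$q$-cube of order $k$}. The $q$-intervals are disjoint,
and the gaps between them are the open intervals $((i-1)/k,i/k)$ with
$i\equiv q\pmod m$. A real number therefore lies in a gap for at most one
$q\in\{1,\dots,m\}$. Applying this to each coordinate, we see that
\begin{equation}\label{cover}
\text{each $x\in\R^n$ lies in a $q$-cube for all but at most $n$ indices $q$.}
\end{equation}

Let $P_k$ be the finite set of pairs $(q,B)$ in which $B$ is a $q$-cube of order
$k$ that meets $[-k,k]^n$. Let $G_k$ be the set of those $\phi\in\Phi^m$ for
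which the compact intervals $X_q(B)$, $(q,B)\in P_k$, are pairwise disjoint.
(These intervals may be single points.) We call $\phi$ \emph{separating} if
$\phi\in G_k$ for infinitely many $k$.

\section{Two lemmas}

\begin{lemma}\label{l1}
The separating tuples are dense in $\Phi^m$.
\end{lemma}

\begin{proof}
Each $G_k$ is open, because finitely many disjoint compact sets stay disjoint
under small perturbations, and changing $\phi_q$ by at most $\delta$ changes
$X_q$ by at most $\delta$. By Baire's theorem it is enough to show that
$\bigcup_{k\ge l}G_k$ is dense for every $l$.

Let $\psi\in\Phi^m$ and $\eta>0$. Take $k\ge l$ so large that every $\psi_q$
oscillates by less than $\eta$ on intervals of length $m/k$. Choose numbers
$c_i$ $(i\in\Z)$, linearly independent over the field $\Q(\la_1,\dots,\la_n)$,
with
$$|c_i-\psi_q(i/k)|<\eta\qquad\text{whenever }i\equiv q\pmod m.$$
They can be picked one at a time: the field is countable, so each step excludes
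only countably many values. Let $\phi_q$ be equal to $c_i$ on each $q$-interval
$I_i$, and extend it linearly across the gaps. If $i\equiv q\pmod m$ and
$i/k\le t\le(i+m)/k$, then $\phi_q(t)$ lies between $c_i$ and $c_{i+m}$, both
of which are within $2\eta$ of $\psi_q(t)$. Hence
$\|\phi_q-\psi_q\|\le2\eta$. Also $\phi_q$ is Lipschitz with constant
$4\eta k$, so $\phi_q\in\Phi$.

On the $q$-cube $B=I_{i_1}\times\dots\times I_{i_n}$ the function $X_q$ has the
constant value
\begin{equation}\label{value}
\sum_{p=1}^n\la_pc_{i_p}=\sum_{i\in\Z}\Bigl(\sum_{p:\,i_p=i}\la_p\Bigr)c_i .
\end{equation}
By linear independence, this value determines the coefficient of each $c_i$. As
the subset sums are distinct, it determines each set $\{p:i_p=i\}$. It thus
determines $i_1,\dots,i_n$, and with them $q$ and $B$. So $\phi\in G_k$.
\end{proof}

\begin{lemma}\label{l2}
Let $\phi$ be separating, let $K\subset\R^n$ be compact, and let
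$f\in C(\R^n)$ satisfy $\|f\|\le1$. Then some $h\in C(\R)$ with $\|h\|\le1$
satisfies
$$|f(x)-Th(x)|\le\frac{2n}m+\ep\qquad(x\in K).$$
\end{lemma}

\begin{proof}
Take $k$ with $\phi\in G_k$, so large that $K\subset[-k,k]^n$ and that
$|f(x)-f(y)|\le\ep$ whenever $x\in K$ and $|x-y|\le m/k$. For $(q,B)\in P_k$,
let $h$ be constant on $X_q(B)$, equal to the value of $f$ at the centre of
$B$. Extend $h$ linearly between these disjoint intervals, and by constants on
the two remaining half-lines.

For $x\in K$, the number $f(x)-Th(x)$ is the average of the $m$ differences
$f(x)-h(X_q(x))$. If $x$ lies in a $q$-cube, then the $q$th difference has
modulus at most $\ep$. By \eqref{cover} there are at most $n$ other
differences, and each has modulus at most $2$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

By Lemma \ref{l1} we can fix a separating $\phi$ such that
$\bigl|\phi_q(t)-|t|\bigr|\le\ep$ for all $q$ and $t$. With
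$\rho(x)=\sum_p\la_p|x_p|$ we then have
\begin{equation}\label{close}
|X_q(x)-\rho(x)|\le\ep\qquad(x\in\R^n,\ 1\le q\le m).
\end{equation}
Put $\theta=1-1/(2m)$. We claim that \emph{for each bounded $f\in C(\R^n)$ there
is an $h\in C(\R)$ such that}
\begin{equation}\label{step}
\|h\|\le\|f\|\qquad\text{\emph{and}}\qquad\|f-Th\|\le\theta\|f\|.
\end{equation}

We may assume that $\|f\|=1$. For $j\in\Z$, let $h_j$ be the function that Lemma
\ref{l2} gives for the compact (possibly empty) set
$K_j=\{x:\rho(x)\le j+1\}$. Interpolate linearly:
$$H_s=(j+1-s)\,h_j+(s-j)\,h_{j+1}\qquad(j\le s\le j+1).$$
Then $H_s(t)$ is continuous in $(s,t)$, and
\begin{equation}\label{lip}
\|H_s\|\le1,\qquad\|H_s-H_{s'}\|\le2|s-s'|\qquad(s,s'\in\R).
\end{equation}
We show that $h(t)=H_t(t)$ satisfies \eqref{step}. Fix $x\in\R^n$ and put
$s=\rho(x)$. If $j\le s\le j+1$, then $x$ belongs to both $K_j$ and $K_{j+1}$,
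and so by convexity
\begin{equation}\label{local}
|f(x)-TH_s(x)|\le\frac{2n}m+\ep .
\end{equation}
At each of the points $t=X_q(x)$, \eqref{lip} and \eqref{close} give
$$|h(t)-H_s(t)|=|H_t(t)-H_s(t)|\le2|t-s|\le2\ep .$$
Averaging over $q$, we get $|Th(x)-TH_s(x)|\le2\ep$. Since $2n\le m-1$, it
follows that
$$|f(x)-Th(x)|\le\frac{2n}m+3\ep=\frac{2n+1/2}m\le\theta ,$$
and the claim is proved.

Now start with $f_0=f$. Given $f_l$, let $g_l$ be the function that
\eqref{step} provides for it, and put $f_{l+1}=f_l-Tg_l$. Then
$\|g_l\|\le\|f_l\|\le\theta^l\|f\|$. So the series $g=\frac1m\sum_{l\ge0}g_l$
converges uniformly, $g$ is continuous, and
$\|g\|\le\|f\|/(m(1-\theta))=2\|f\|$. Finally,
$$\sum_{q=1}^m g\circ X_q=\sum_{l\ge0}Tg_l=\sum_{l\ge0}(f_l-f_{l+1})=f,$$
which is \eqref{rep}. \hfill$\square$

\section{Proof of Theorem \ref{t2}}

As in \cite[Section 5]{La}, we use weight vectors in general position. Put
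$$\la_{q,p}=\frac{(q+1)^p}{\sum_{r=1}^n(q+1)^r},\qquad
L_q(x)=\sum_{p=1}^n\la_{q,p}x_p .$$
For each $q$ the weights add up to $1$, and they have distinct subset sums by
the uniqueness of expansions in base $q+1$. By Vandermonde's determinant, any
$n$ of the forms $L_q$ are linearly independent.

In the definitions of Section 2, replace $\la_p$ by $\la_{q,p}$, and replace
$\Phi$ by its closed subset of nondecreasing functions. Lemma \ref{l2} is not
affected. The proof of Lemma \ref{l1} needs three changes. We use the field
generated by all the $\la_{q,p}$. We fix nonempty open intervals
$J_i\subset(0,\eta)$ $(i\in\Z)$, with $J_i$ to the left of $J_{i+1}$, and pick
$c_i$ in $\psi_q(i/k)+J_i$; then $c_i<c_{i+m}$, so $\phi_q$ is nondecreasing.
Lastly, from \eqref{value} we first read off $q$, as the residue of any $i$ for
which $c_i$ has a nonzero coefficient, and then recover $B$ as before.

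We can therefore fix a separating $\phi$ with $|\phi_q(t)-t|\le1$ for all $q$
and $t$, so that $\|X_q-L_q\|\le1$. Each $\phi_q$ is strictly increasing.
Otherwise it would be constant on an interval, and for all large $k$ the
function $X_q$ would be equal to the same constant on two different $q$-cubes
of order $k$ in $[-k,k]^n$.

The maximum of any $n$ of the functions $|L_q|$ is a norm on $\R^n$. Hence there
is a $C\ge1$ such that, for each $x$, we have $|x|/C\le|L_q(x)|\le|x|$ for all
but at most $n-1$ indices $q$. For these indices
$$\frac1{2C}\le\frac{2+|X_q(x)|}{2+|x|}\le2C .$$
If we put $\sigma(t)=\ep\log(2+|t|)/\log(2C)$ and $\rho(x)=\sigma(|x|)$, then
for the same indices $|\sigma(X_q(x))-\rho(x)|\le\ep$.

Given $f$ with $\|f\|=1$, define $K_j$ and $H_s$ as in Section 4, using the new
$\rho$, and let $h(t)=H_{\sigma(t)}(t)$. The sets $K_j$ are again compact. Fix
$x$ and put $s=\rho(x)$; then \eqref{local} still holds. By \eqref{lip}, the
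quantity $|h(X_q(x))-H_s(X_q(x))|$ is at most $2\ep$ for all but at most $n-1$
indices $q$, and at most $2$ for the others. As $4n-2\le m-1$, we obtain
$$|f(x)-Th(x)|\le\frac{2n}m+3\ep+\frac{2(n-1)}m=\frac{4n-2+1/2}m\le\theta .$$
This is \eqref{step}, and the last paragraph of Section 4 completes the proof.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{De} S. Demko, A superposition theorem for bounded continuous
functions, \emph{Proc. Amer. Math. Soc.} {\bf 66} (1977), 75--78.

\bibitem{Do} R. Doss, A superposition theorem for unbounded continuous
functions, \emph{Trans. Amer. Math. Soc.} {\bf 233} (1977), 197--203.

\bibitem{DS} S. Dzhenzher and A. Skopenkov, A structured proof of Kolmogorov's
Superposition Theorem, arXiv:2105.00408.

\bibitem{FG} Z. Feng and P. Gartside, On Hilbert's 13th Problem,
arXiv:0909.4561.

\bibitem{Ha} Y. Hattori, Dimension and superposition of bounded continuous
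functions on locally compact, separable metric spaces, \emph{Topology Appl.}
{\bf 54} (1993), 123--132.

\bibitem{He} T. Hedberg, The Kolmogorov superposition theorem, Appendix II to
H.~S. Shapiro, \emph{Topics in Approximation Theory}, Lecture Notes in Math.
187, Springer, 1971, 267--275.

\bibitem{Ka} J.-P. Kahane, Sur le th\'eor\`eme de superposition de Kolmogorov,
\emph{J. Approx. Theory} {\bf 13} (1975), 229--234.

\bibitem{Ko} A. N. Kolmogorov, On the representation of continuous functions of
many variables by superposition of continuous functions of one variable and
addition (Russian), \emph{Dokl. Akad. Nauk SSSR} {\bf 114} (1957), 953--956.

\bibitem{La} M. Laczkovich, A superposition theorem of Kolmogorov type for
bounded continuous functions, arXiv:2104.13696 (2021). Statements and numbering
refer to the arXiv text.

\bibitem{Lo} G. G. Lorentz, Metric entropy, widths, and superpositions of
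functions, \emph{Amer. Math. Monthly} {\bf 69} (1962), 469--485.

\bibitem{S} D. A. Sprecher, On the structure of continuous functions of several
variables, \emph{Trans. Amer. Math. Soc.} {\bf 115} (1965), 340--355.

\end{thebibliography}

\end{document}
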